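# Sharp rates for the joint degrees of preferential attachment graphs in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peköz, Röllin and Ross bounded the convex-set distance between the first $r$ rescaled degrees of a preferential attachment graph and their limit by $C(r)n^{-\alpha}$, with $C(r)$ unspecified. We show that in their models this distance has exact order $\min\{1,r^{1+\alpha}n^{-\alpha}\}$. For general affine attachment, we show that a Poissonised version of the limit approximates the first $r$ degrees in total variation with error of exact order $(r/n)^\alpha$, for all $r\le n$. We also obtain the optimal rate $n^{-\alpha}$ for the largest degrees of the whole graph, jointly with their labels.

## 1. Introduction

### The model

Fix integers $\ell\ge1$ and $s\ge2$, and real numbers $\beta,b_1,\dots,b_s>0$. Put $b_k=\beta$ for $k>s$. Vertex $k$ starts with weight $b_k$.

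In round $j=s,s+1,\dots$ we make $\ell$ successive draws from $\{1,\dots,j\}$. Each draw picks a vertex with probability proportional to its current weight and adds one to that weight. The drawn vertices are the endpoints of the edges sent by vertex $j+1$. Let $d_k=d_k(n)$ be the weight of vertex $k\le n$ after round $n$, and set

$$\alpha=\frac{\ell}{\ell+\beta},\qquad Y_k=\lim_{n\to\infty}n^{-\alpha}d_k(n).$$

The limit exists almost surely; its construction is recalled in Section 2. We write $x_{[r]}=(x_1,\dots,x_r)$.

The choice $\beta=\ell+\delta$ gives the sequential model with attachment proportional to degree plus $\delta$. In particular, $\beta=\ell$ is the Barabási–Albert rule.

Models $N_\ell$ and $L_\ell$ of [PRR17] are the case $\beta=1$. For $L_\ell$, add a vertex of weight one to the seed. For $N_\ell$ with a one-vertex seed, start after the first round, which is deterministic. Our $Y$ is $\ell+1$ times theirs. Our time index differs from theirs by a constant, which does not affect the proofs of Theorems 2 and 3.

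### Previous results

Let

$$\Delta_{r,n}=\sup_K\big|\mathbb P(n^{-\alpha}d_{[r]}\in K)-\mathbb P(Y_{[r]}\in K)\big|,$$

where $K$ ranges over convex Borel subsets of $\mathbb R^r$. For $\beta=1$ and integer seed weights, [PRR17, Theorem 1.1] gives $\Delta_{r,n}\le C(r)n^{-\alpha}$ with unspecified $C(r)$. This yields a rate for the maximum of the first $r$ degrees, for fixed $r$. To my knowledge it is the best multivariate rate available for these degrees.

Almost sure convergence of the overall maximum was proved for trees by Móri [M05]. Sénizergues [S21] strengthened the sequence-space convergence of [PRR17] to almost sure convergence, for general affine attachment. These theorems give no distributional rate.

One-dimensional Kolmogorov rates appear in [PRR13, PRR16] and, for the related Ewens–Pitman model, in [DF20]. Mixed Poisson laws for a single degree in trees appear in [KP16]. For classical Pólya urns, Janson [J20] showed that the Kolmogorov rate depends on the initial composition.

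### New results

Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the model and on any fixed moment order. They never depend on $n$, $r$ or a vertex label. Throughout, $n$ is larger than such a constant.

**Theorem 1 (total variation).** Given $Y$, let $\hat d_1,\dots,\hat d_n$ be independent with

$$\hat d_k-b_k\sim\operatorname{Poisson}\big((n^\alpha-k^\alpha)Y_k\big).$$

Then, for all $1\le r\le n$,

$$c\,(r/n)^\alpha\le d_{\rm TV}(d_{[r]},\hat d_{[r]})\le C\,(r/n)^\alpha .$$

Thus the error tends to zero if and only if $r=o(n)$.

**Theorem 2 (convex sets).** For all $1\le r\le n$,

$$\Delta_{r,n}\le C\min\Big\{1,\ \sum_{k=1}^r(k/n)^{\alpha(b_k\wedge1)}\Big\}.$$

If $\beta\le1$, the reverse inequality holds with $c$ in place of $C$. For every $\beta$, the order in $n$ is exact for each fixed $r$. In particular, in the models of [PRR17],

$$\Delta_{r,n}\asymp\min\{1,r^{1+\alpha}n^{-\alpha}\},$$

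which tends to zero if and only if $r=o(n^{\ell/(2\ell+1)})$.

For $\beta>1$ we do not claim that the dependence on $r$ in Theorem 2 is optimal.

Let $\operatorname{Top}_h(x)\in\mathbb N^h\times\mathbb R^h$ list the labels and values of the $h$ largest entries of $x$ in decreasing order, with ties broken by label. Call $K\subset\mathbb N^h\times\mathbb R^h$ *admissible* if its section at every label vector is a convex Borel set.

**Theorem 3 (largest degrees).** For every fixed $h$,

$$\sup_{K\text{ admissible}}\big|\mathbb P(\operatorname{Top}_h(n^{-\alpha}d_{[n]})\in K)-\mathbb P(\operatorname{Top}_h(Y)\in K)\big|\asymp n^{-\alpha},$$

with constants also depending on $h$. The Kolmogorov distance between $n^{-\alpha}\max_{k\le n}d_k$ and $\max_kY_k$ also has exact order $n^{-\alpha}$.

### Method

Replacing each weight by a gamma variable with that shape gives exactly the limit vector, up to a concentrated scalar factor. Following this by Poisson sampling amounts to running a birth–death process for unit time. We bound the action of its generator using the explicit law of the degrees.

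The use of a generator is in the spirit of Barbour's approach to Stein's method [B88]. Replacing one variable at a time in a convex set is adapted from [PRR17].

## 2. Representation and moments

Write $\|\cdot\|_m$ for the $L^m$ norm, and $\Gamma_a$ for a gamma variable with shape $a$ and rate one. Put

$$p_k=(k/n)^\alpha,\qquad \ell_k=\ell\,1_{k\ge s},\qquad a_k=\sum_{i\le k}(b_i+\ell_i),$$

$$X_k=d_k-b_k,\qquad S_k=\sum_{i\le k}d_i,\qquad H_k=S_k-a_k .$$

Then $a_k=(\ell+\beta)k+O(1)$ and $a_s>1$. The variable $H_k$ counts the draws in rounds after $k$ that pick a vertex at most $k$.

Let $B_0=0$, and let $B_k\sim\operatorname{Beta}(a_k,b_{k+1})$, $k\ge1$, be independent. The following representation is known [BBCS14, S21].

**Lemma 4.** The process can be realised so that, given $B$, the draws are independent and a draw in round $j$ picks $k$ with probability $(1-B_{k-1})B_k\cdots B_{j-1}$. Given the draws through round $j$, this probability vector is Dirichlet$(d_1(j),\dots,d_j(j))$. The vector and these draws are jointly independent of $(B_i)_{i\ge j}$.

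*Proof.* In the original model, a sequence of draws through round $n$ has probability

$$\prod_{k\le n}\frac{\Gamma(d_k)}{\Gamma(b_k)}\,\frac{\Gamma(a_k-\ell_k)}{\Gamma(a_k)}.\tag{1}$$

In the mixture, its conditional probability is $\prod_{k<n}B_k^{H_k}(1-B_k)^{X_{k+1}}$, whose expectation telescopes to (1). The same expression shows that, given the draws, the $B_k$ with $k<n$ are independent Beta$(S_k,d_{k+1})$ variables. This is the stick-breaking form of the Dirichlet law. The expression does not involve $B_i$ for $i\ge n$. ∎

Let $V_{k,n}=a_nB_k\cdots B_{n-1}$. For fixed real $t$ we have $\mathbb EB_j^t=1-t(1-\alpha)/j+O(j^{-2})$ as $j\to\infty$. Hence $n^{-\alpha}\mathbb EV_{k,n}$ converges, and

$$\mathbb EV_{k,n}=\frac{a_k}{p_k}\big(1+O(1/k)\big),\qquad \mathbb EV_{k,n}^t\le C(k/p_k)^t\quad(t>-a_k).\tag{2}$$

The martingale $(V_{k,j}/\mathbb EV_{k,j})_{j\ge k}$ has increments of $L^m$ norm $O(1/j)$, because $\|1-B_j\|_m\le C/j$. Burkholder's inequality gives

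$$\|V_{k,n}/\mathbb EV_{k,n}-1\|_m\le Ck^{-1/2}.\tag{3}$$

So $Z_k=\lim_n n^{-\alpha}V_{k,n}$ exists and inherits (2) and (3) after rescaling. It is positive, depends only on $(B_i)_{i\ge k}$, and satisfies $Z_k=B_kZ_{k+1}$.

By Borel–Cantelli, $Z_j\sim(\ell+\beta)j^{1-\alpha}$ almost surely. The strong law for independent indicators, applied given $B$, then yields $Y_k=Z_k-Z_{k-1}$, where $Z_0=0$. In particular $\|Y_k\|_m\le Ck^{-\alpha}$, and the probabilities in Lemma 4 are $Y_k/Z_j$.

Given the graph process, let $G_k\sim\Gamma_{d_k}$, $k\le n$, be independent. Their normalised vector is conditionally Dirichlet$(d_{[n]})$ and is independent of their sum, which has law $\Gamma_{a_n}$. Lemma 4 therefore gives the exact identity

$$G_{[n]}\overset{d}{=}\Gamma_{a_n}\,Y_{[n]}/Z_n,\tag{4}$$

with $\Gamma_{a_n}$ independent of $Y$.

### Positive moments

For every $m\ge1$ and $k\le n$,

$$\|d_k\|_m\le\|G_k\|_m\le \frac C{p_k},\qquad \|p_kS_k-a_k\|_m\le C\sqrt k,\qquad \Big\|\sum_{i\le k}(p_id_i-b_i)\Big\|_m\le C\sqrt k.\tag{5}$$

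The first two bounds follow from (2)–(4) and Jensen's inequality, since $d_k=\mathbb E[G_k\mid d]$. For the third, write

$$\sum_{i\le k}p_id_i=p_kS_k-\sum_{i<k}(p_{i+1}/p_i-1)\,p_iS_i,$$

and use the second bound together with $p_{i+1}/p_i-1=\alpha/i+O(i^{-2})$.

### Negative moments

Put $Y_F=\sum_{i\in F}Y_i$. If $F\subset(s,j]$, then by Lemma 4, $Y_F/Z_j$ is a mixture of Beta$(v,a_j-v)$ laws with $v\ge\beta|F|$. So, for integer $m$,

$$\|Z_j/Y_F\|_m\le \frac{2a_j}{\beta|F|}\qquad\text{if }\beta|F|\ge2m.\tag{6}$$

Now let $F\subset[1,j]$ with $s\le j\le n/2$, and let $N$ count the draws in rounds $j+1,\dots,n$ that hit $F$. Given $B$, the variable $N$ dominates a Binomial$(n-j,Y_F/Z_n)$ variable. Chernoff's bound gives

$$\mathbb E[(1+N)^{-m}\mid B]\le C\,(V_{j,n}\cdot Y_F/Z_j)^{-m},\tag{7}$$

and the two factors on the right are independent. Consequently

$$\|(1+H_k)^{-1}\|_m\le Cp_k/k\qquad(s\le k\le n/2,\ 1\le m<a_k),\tag{8}$$

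$$\mathbb E(1+X_k)^{-1}\le Cp_k^{\,b_k\wedge1}\qquad(k\le n/2,\ b_k\ne1).\tag{9}$$

For (8), take $j=k$ and $F=[1,k]$. For (9), take $j=k\vee s$ and $F=\{k\}$. The scaled beta variable $\xi=jY_k/Z_j$ satisfies $\mathbb P(\xi\le u)\le Cu^{b_k}$. Hence $\mathbb E[1\wedge(z/\xi)]\le Cz^{b_k\wedge1}$ when $b_k\neq1$. Apply this with $z=Cj/V_{j,n}$, and use (2) and Jensen's inequality.

**Lemma 5.** For $r\le n$, we have $d_{\rm TV}(G_{[r]},n^\alpha Y_{[r]})\le Cr/n$.

*Proof.* By monotonicity in $r$, and by increasing $C$, we may assume $r\ge s$, $\beta r\ge4$ and $2r\le n$. By (4), both vectors have the form

$$(Y_{[r]}/Z_r)\,V_{2r,n}\,\Theta\, U,\qquad\Theta=Z_r/Z_{2r},$$

with $U=\Gamma_{a_n}/a_n$ or $U=n^\alpha Z_n/a_n$. In both cases $|\mathbb EU-1|+\mathbb E(U-1)^2\le C/n$.

Condition on the first two factors and on the draws through round $2r$. Then $\Theta\sim\operatorname{Beta}(w,v)$ with $w+v=a_{2r}$ and $v\ge\beta r$. The variable $U$ is independent of $\Theta$ and of the conditioning.

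Let $\rho_t(x)$ be the density of $t\Theta$. Put $z=x/t$ and $g(z)=(v-1)z/(1-z)-w$. Then

$$t\,\partial_t\rho_t=g\rho_t,\qquad t^2\partial_t^2\rho_t=\Big(g^2-g-\frac{(v-1)z}{(1-z)^2}\Big)\rho_t,$$

and

$$\mathbb Eg(\Theta)^2=\mathbb E\frac{(v-1)\Theta}{(1-\Theta)^2}=\frac{w(w+v-1)}{v-2}\le Cr.$$

So for measurable $|f|\le1$, the function $\psi(t)=\mathbb Ef(t\Theta)$ satisfies $|\psi'|+|\psi''|\le Cr$ on $[1/2,2]$. Since $|\psi|\le1$, it follows that

$$|\psi(t)-\psi(1)-\psi'(1)(t-1)|\le Cr(t-1)^2\qquad\text{for all }t>0.$$

Thus $|\mathbb E\psi(U)-\psi(1)|\le Cr/n$ for both choices of $U$. ∎

## 3. Discrete derivatives of the joint law

In this section $k_0\le r\le n/4$, where $k_0>s$ is a large constant chosen in Lemma 6. Put $R=2r$, $X=X_{[r]}$ and

$$w=\sum_{k\le r}d_k(R),\qquad v=a_R-w,\qquad I=S_r-w,\qquad J=S_R-S_r-v.$$

Thus $I$ and $J$ count the draws after round $R$ that hit $[1,r]$ and $(r,R]$, respectively. Note that $1\le\beta r\le v\le Cr$ and $p_R\le2^{-\alpha}$.

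Let $\mathcal G=\sigma(w,I+J)$. Given $\mathcal G$, the quantities $I,J,H_1,\dots,H_r$ are functions of $X$. We claim that

$$P(x):=\mathbb P(X=x\mid\mathcal G)\ \propto\ \frac{(H_r+\ell)!}{I!}\,\frac{\Gamma(v+J)}{J!}\prod_{j=s}^{r-1}\frac{(H_j+\ell)!}{H_j!}\prod_{k\le r}\frac{\Gamma(b_k+x_k)}{x_k!},\tag{10}$$

with support $\{x\in\mathbb N_0^r: I,J,H_s,\dots,H_{r-1}\ge0\}$.

To see this, first fix the positions and values of all draws that pick a vertex larger than $r$. This fixes $w,I,J$ and $H_r$. Fill the other positions by placing vertex $r$, then $r-1$, and so on. There are $\prod_{k\le r}\binom{H_k+\ell_k}{x_k}$ fillings with counts $x$. By (1), the conditional probability of $x$ is

$$C_r\,\frac{H_r!}{\Gamma(a_r+H_r)}\prod_{k\le r}\frac{\Gamma(b_k+x_k)}{x_k!}\,\frac{(H_k+\ell_k)!}{H_k!}.$$

Here $C_r$ depends only on $r$ and the model, since the normalisation is the product of the successive total weights available to these draws. Next, given $\mathcal G$, the variable $I$ is beta-binomial, with mass proportional to $\Gamma(w+I)\Gamma(v+J)/(I!\,J!)$. Multiplying, and using $w+I=a_r+H_r$, gives (10).

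On the support define

$$\zeta=\frac{v+J}{J+1},\qquad \theta_k=\zeta\,\frac{I}{H_r+\ell}\prod_{j=k\vee s}^{r-1}\frac{H_j}{H_j+\ell},\qquad u_k=(1-p_k)\theta_k-1.$$

Then $0\le\theta_k\le\zeta\le Cr$. Let $e_k$ be the $k$th unit vector. For $x$ in the support with $x_k\ge1$, (10) gives

$$(b_k+x_k-1)P(x-e_k)=x_k\theta_k(x)P(x).\tag{11}$$

Summing, for any bounded $\psi$, which may depend on $\mathcal G$,

$$\mathbb E[X_k\theta_k\,\psi(X-e_k)]=\mathbb E[d_k\,\psi(X)1_{J\ge1}].\tag{12}$$

If $X_k\theta_k>0$, let $\theta_k^-$ and $u_k^-$ denote the values at $X-e_k$. Otherwise set $\theta_k^-=\theta_k$ and $u_k^-=u_k$. Put $\eta_k=\theta_k|\theta_k^--\theta_k|$.

**Lemma 6.** There are $q\in(1,2)$ and $k_0$ such that, for $k_0\le r\le n/4$,

$$\|u_r\|_q\le Cp_rr^{-1/2},\qquad\|u_k-u_{k+1}\|_q\le Cp_kk^{-3/2}\quad(k<r),\tag{13}$$

$$\sum_{k\le r}\|X_k(u_k^2+\eta_k)\|_q\le Cp_r,\qquad r\sum_{k\le r}\|(1+X_k)1_{J\le1}\|_q\le Cp_r.\tag{14}$$

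*Proof.* Fix $1<q<q_1<a_s\wedge2$. Write $O^*(x)$ for a random variable with $L^m$ norm at most $Cx$, where $m$ can be made as large as desired by increasing $k_0$. We use Hölder's inequality a bounded number of times, so one choice of $k_0$ suffices. By (2) and (6)–(8),

$$(1+J)^{-1}=O^*(p_r/r),\qquad\zeta=O^*(1),\qquad(1+H_k)^{-1}=O^*(p_k/k)\quad(k_0\le k\le r).$$

The second bound in (14) follows, because $1_{J\le1}\le4(1+J)^{-2}$ and $\sum_{k\le r}1/p_k\le Cr/p_r$.

*The index $r$.* We have

$$1+u_r=\frac{(1-p_r)I}{(1-p_R)(H_r+\ell)}\cdot\frac{(1-p_R)(v+J)}{J+1}.$$

By (5) at time $R$, $w=a_rp_R/p_r+O^*(\sqrt r)$. Together with (5) at time $n$, this gives

$$(1-p_r)I-(1-p_R)H_r=(p_R-p_r)S_r-(1-p_r)w+(1-p_R)a_r=O^*(\sqrt r),$$

$$(1-p_R)(v+J)-J=a_R-w-p_R(S_R-S_r)=O^*(\sqrt r).$$

So both fractions are $1+O^*(p_rr^{-1/2})$, and $u_r=O^*(p_rr^{-1/2})$.

*Indices $k\ge k_0$.* For $k_0\le k<r$, direct calculation gives

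$$u_k-u_{k+1}=\theta_{k+1}\Big(p_{k+1}-p_k-\frac{\ell p_k}{a_k}+\frac{\ell\,(p_kS_k-a_k+\ell p_k)}{a_k(H_k+\ell)}\Big)=O^*(p_kk^{-3/2}),$$

since $p_{k+1}-p_k-\ell p_k/a_k=O(p_k/k^2)$.

Choose $\gamma$ with $(\tfrac12-\alpha)_+<\gamma<(1-\alpha)/2$, and put $\varepsilon_k=p_rr^{-1/2}(r/k)^\gamma$. Since $p_jj^{-3/2}\le\varepsilon_j/j$, summation gives $u_k=O^*(\varepsilon_k)$ for $k_0\le k\le r$.

Decreasing $x_k$ by one decreases $I$ and each $H_j$ with $k\le j\le r$ by one, and increases $J$ by one. Comparing the factors of $\theta_k$ one at a time gives, for every $k\le r$,

$$\eta_k\le C\zeta^2Q_k,\qquad Q_k=\sum_{j=k\vee s}^{r-1}\frac1{(1+H_j)^2}+\frac r{(1+H_r)^2}+\frac r{(1+J)^2}.$$

For $k\ge k_0$ we have $Q_k=O^*(\varepsilon_k^2)$, since $p_j^2/j^2\le\varepsilon_j^2/j$. Hence

$$\|X_k(u_k^2+\eta_k)\|_q\le C\frac{\varepsilon_k^2}{p_k}=C\,\frac{p_r}r\Big(\frac rk\Big)^{\alpha+2\gamma}.$$

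These terms sum to $O(p_r)$, because $\alpha+2\gamma<1$.

*Indices $k<k_0$.* Let $T_k=\sum_{j=k\vee s}^{k_0-1}(1+H_j)^{-1}$. By (8), $\|T_k\|_{q_1}\le Cp_1$. Also

$$|u_k-u_{k_0}|\le C\zeta(p_1+T_k),$$

which completes (13). Since $X_k\le H_j+a_j$ for $j\ge k$, we have $X_kT_k\le C$. Therefore

$$X_k(u_k^2+\eta_k)\le CX_k\big(u_{k_0}^2+\zeta^2Q_{k_0}+\zeta^2p_1^2\big)+C\zeta^2T_k.$$

The $L^q$ norm of the right side is at most $C(\varepsilon_{k_0}^2/p_1+p_1)\le Cp_r$. ∎

## 4. Proof of Theorem 1

Given $d$ and $G$, let $\tilde d_k-b_k\sim\operatorname{Poisson}((1-p_k)G_k)$ be independent. The same kernel applied to $n^\alpha Y$ produces $\hat d$. So Lemma 5 gives

$$d_{\rm TV}(\tilde d_{[r]},\hat d_{[r]})\le Cr/n.\tag{15}$$

### Upper bound

By monotonicity in $r$, and by increasing $C$, we may assume $k_0\le r\le n/4$. Define

$$\mathcal L_kf(x)=(1-p_k)(b_k+x_k)\big(f(x+e_k)-f(x)\big)+x_k\big(f(x-e_k)-f(x)\big).$$

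This generates a linear birth–death process with immigration in coordinate $k$. Its generating function at time $t$ is classical [K48]. With $p=p_k$, it equals

$$\Big(1-\frac{e^{-pt}(1-z)}{\omega}\Big)^{x_k}\omega^{-b_k},\qquad \omega=1+\frac{1-p}p(1-e^{-pt})(1-z).$$

At time $\lambda_k=-p_k^{-1}\log(1-p_k)$ this reduces to $(1+(1-p_k)(1-z))^{-b_k-x_k}$. That is the generating function of $\tilde d_k-b_k$ given $X_k=x_k$.

Thus $(\tilde d_k-b_k)_{k\le r}$ is obtained from $X$ by running $\mathcal L=\sum_{k\le r}\lambda_k\mathcal L_k$ for unit time. The backward equation gives $e^{\mathcal L}f-f=\int_0^1\mathcal Le^{t\mathcal L}f\,dt$, and $X$ has finite support. It therefore suffices to prove

$$|\mathbb E\mathcal Lf(X)|\le Cp_r\qquad\text{whenever }|f|\le1.\tag{16}$$

Apply (12), first with $\psi=f(\cdot+e_k)-f$ and then with $\psi=u_kf$. This gives

$$\mathbb E\mathcal L_kf(X)=\mathbb E\big[X_ku_k\big(f(X)-f(X-e_k)\big)\big]+O(\mathbb E[d_k1_{J=0}]),$$

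$$0=\mathbb E[X_k(1+u_k)u_k^-f(X-e_k)]-\mathbb E[(1-p_k)d_ku_kf(X)1_{J\ge1}].$$

Add these identities. Use $X_k-(1-p_k)d_k=p_kd_k-b_k$, the bound $|u_k|\le Cr$, and

$$|(1+u_k)u_k^--u_k|=|u_k^2+(1+u_k)(u_k^--u_k)|\le u_k^2+\eta_k.$$

The result is

$$\mathbb E\mathcal L_kf(X)=\mathbb E[(p_kd_k-b_k)u_kf(X)]+O\big(\mathbb E[X_k(u_k^2+\eta_k)]+r\,\mathbb E[d_k1_{J=0}]\big).$$

The $\lambda_k$ are bounded and increasing for $k\le r$. By (14), the error terms contribute $O(p_r)$ to (16).

For the main terms, put $N_k=\sum_{i\le k}\lambda_i(p_id_i-b_i)$. By (5) and summation by parts, $\|N_k\|_m\le C\sqrt k$ for every $m$. A second summation by parts gives

$$\sum_{k\le r}\lambda_k(p_kd_k-b_k)u_k=N_ru_r+\sum_{k<r}N_k(u_k-u_{k+1}).$$

By (13) and Hölder's inequality, the $L^1$ norm of this sum is at most $Cp_r+C\sum_{k<r}p_k/k\le Cp_r$. This proves (16). With (15), the upper bound follows.

### Lower bound

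Let $r\le n/4$, $\mu_k=\mathbb Ed_k$ and $D=\sum_{k\le r}(\tilde d_k-d_k)$. Given $d$, the summands of $D$ are independent shifted negative binomial variables, and

$$\bar D:=\mathbb E[D\mid d]=\sum_{k\le r}(b_k-p_kd_k),\qquad \operatorname{Var}(D\mid d)=\sum_{k\le r}(1-p_k)(2-p_k)d_k.$$

The conditional fourth central moment is at most $CS_r^2$.

Put $\sigma=\sqrt r/p_r$, $\delta=D/\sigma$ and $\xi=z+(S_r-\mathbb ES_r)/\sigma$, where $z\in\{0,1\}$. By (5),

$$\|\xi\|_4\le C,\qquad\|\mathbb E[\delta\mid d]\|_2\le Cp_r,\qquad\|\delta\|_4^2\le Cp_r.\tag{17}$$

*Step 1: a second-moment gap.* Set $\Omega=\mathbb E(\xi+\delta)^2-\mathbb E\xi^2$. Then

$$\sigma^2\Omega=2\operatorname{Cov}(S_r,\bar D)+\mathbb E\bar D^2+\sum_{k\le r}(1-p_k)(2-p_k)\mu_k+2z\sigma\,\mathbb E\bar D.$$

Let $i<k$. Once vertex $k$ is available, a draw at total weight $T$ multiplies $\mathbb Ed_i$ and $\mathbb Ed_k$ by $1+1/T$. It multiplies $\mathbb Ed_id_k$ and $\mathbb Ed_k(d_k+1)$ by $1+2/T$. Hence

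$$\mathbb Ed_id_k=\kappa_k\mu_i\mu_k,\qquad\mathbb Ed_k(d_k+1)=\kappa_k(1+1/b_k)\mu_k^2.$$

Here $\kappa_k=\prod(1-(T+1)^{-2})$, the product being over these draws, and $\kappa_k\le1-c/k$ for $k\le n/4$. So for all $i,k\le r$,

$$\operatorname{Cov}(d_i,d_k)\le1_{i=k}\,\mu_k^2/b_k-c\mu_i\mu_k/r.$$

By (2) and (4), $\mu_k\asymp1/p_k$ and $p_k\mu_k/b_k=1+O(1/k)$. With $z=0$ we obtain

$$\sigma^2\Omega\ge \frac{cr}{p_r}-Cr-2\sum_{k\le r}\mu_k\Big|\frac{p_k\mu_k}{b_k}-1\Big|.\tag{18}$$

The last sum is $O(n^\alpha)$, so $\Omega\ge p_r(c-Cp_r-Cr^{\alpha-1})$. Thus $\Omega\ge cp_r$ for $r_0\le r\le\epsilon n$, with suitable constants $r_0$ and $\epsilon$.

For $r=1$ there are two cases.

- If $\mathbb EY_1=b_1$, then $p_1\mu_1\to b_1$, and (18) again gives $\Omega\ge cp_1$.
- If $\mathbb EY_1\ne b_1$, the values of $\Omega$ for $z=0$ and $z=1$ differ by $2p_1(b_1-\mathbb EY_1+o(1))$. One of them satisfies $|\Omega|\ge cp_1$.

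*Step 2: truncation.* For $L>0$ let $\chi(x)=2(|x|-L)_+^2-(|x|-2L)_+^2$. The function $x^2-\chi(x)$ takes values in $[0,2L^2]$. Also $|\chi'(x)|\le2x^2/L$, and $|\chi''(x)|\le4|x|/L$ almost everywhere. Taylor's formula and (17) give

$$|\mathbb E\chi(\xi+\delta)-\mathbb E\chi(\xi)|\le\frac2L\,\mathbb E\Big[\xi^2\,|\mathbb E[\delta\mid d]|+\delta^2(|\xi|+|\delta|)\Big]\le \frac{Cp_r}L.$$

Take $L$ to be a large constant. Testing against $x^2-\chi(x)$ gives $d_{\rm TV}(d_{[r]},\tilde d_{[r]})\ge cp_r$, for $r=1$ and for $r_0\le r\le\epsilon n$.

Since $\alpha<1$, after decreasing $\epsilon$ we may use (15) to replace $\tilde d$ by $\hat d$. Monotonicity in $r$ covers the remaining ranges $1<r<r_0$ and $r>\epsilon n$. ∎

## 5. Proof of Theorem 2

We first bound the cost of replacing one $d_k$ by $G_k$. Write $\nabla^2\nu(y)=\nu(y)-2\nu(y-1)+\nu(y-2)$.

**Lemma 7.** Let $b>0$, let $m\ge0$ be an integer, and let $\nu$ be a finitely supported law on $\mathbb N_0$. Let $A$ be a half-line with endpoint $t>0$, and put $e(x)=\mathbb P(\Gamma_{b+x}\in A)-1_A(b+x)$. Then

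$$\Big|\sum_x\nu(x)e(x)\Big|\le C_{b,m}\sum_{y\ge2}y\,|\nabla^2\nu(y)|\,\Big(1\wedge \frac yt\Big)^m.$$

*Proof.* By taking complements, assume $A$ is a lower half-line. Put $\Psi(x)=\sum_{y\ge x+2}y|\nabla^2\nu(y)|$. Summing differences from infinity gives

$$\nu(x)\le\Psi(x),\qquad|\nu(x+1)-\nu(x)|\le\Psi(x)/(x+2).$$

Counting the points of a Poisson process started at time $\Gamma_b$ gives

$$\sum_{x\ge0}\mathbb P(\Gamma_{b+x}\le t)=\mathbb P(\Gamma_b\le t)+\mathbb E(t-\Gamma_b)_+=t+O(1).$$

So $\sum_xe(x)=O(1)$. If $t\le4b+4$, then also $\sum_x|e(x)|\le C$, and the resulting bound $C\Psi(0)$ suffices.

Let $t>4b+4$. Markov's inequality for central moments gives

$$|e(x)|\le 1\wedge \frac{C_L(1+x)^L}{|t-b-x|^{2L}}$$

for every positive integer $L$. Therefore

$$\sum_{x<t/2}|e(x)|\le Ct^{-m},\qquad\sum_x|e(x)|\,|x-\lfloor t\rfloor|\le Ct.$$

For $x\ge t/2$, replace $\nu(x)$ by $\nu(\lfloor t\rfloor)$. The error in doing so is at most $2|x-\lfloor t\rfloor|\,\Psi(\lceil t/2\rceil)/t$. Altogether,

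$$\Big|\sum_x\nu(x)e(x)\Big|\le Ct^{-m}\Psi(0)+C\Psi(\lceil t/2\rceil),$$

which proves the lemma. ∎

Return to the setting of Section 3. Let $\mathcal H_k$ be generated by $\mathcal G$ and the pairs $(d_i,G_i)$ with $i\le r$, $i\ne k$. Put

$$W_k=X_k(p_k^2+u_k^2+\eta_k)+(1+X_k)1_{J\le1}.$$

By (5) and (14),

$$\sum_{k\le r}\|W_k\|_q\le Crp_r.\tag{19}$$

**Lemma 8.** For an $\mathcal H_k$-measurable half-line $A$ with endpoint $t>0$,

$$\big|\mathbb P(G_k\in A\mid\mathcal H_k)-\mathbb P(d_k\in A\mid\mathcal H_k)\big|\le C\,\mathbb E\Big[\Big(\frac{|b_k-1|}{1+X_k}+W_k\Big)\Big(1\wedge\frac{1+X_k}t\Big)^m\ \Big|\ \mathcal H_k\Big].$$

For $t\le0$ the left side is zero.

*Proof.* Apply Lemma 7 to the conditional law $\nu$ of $X_k$. By (10), its support is an integer interval whose largest point corresponds to $J=0$.

Let $y\ge2$ be in the support. Put $\tau=y/(b_k+y-1)$ and $\tau^-=(y-1)/(b_k+y-2)$. By (11),

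$$\frac{\nabla^2\nu(y)}{\nu(y)}=(1-\tau\theta_k)^2+\tau(\tau^--\tau)\theta_k^2+\tau\tau^-\theta_k(\theta_k^--\theta_k).$$

We have $|\tau-1|\le C|b_k-1|/y$, $|\tau^--\tau|\le C|b_k-1|/y^2$ and $|\theta_k-1|\le C(p_k+|u_k|)$. Hence

$$y|\nabla^2\nu(y)|\le C\nu(y)\Big(\frac{|b_k-1|}{1+y}+y(p_k^2+u_k^2+\eta_k)\Big).$$

Outside the support, $\nabla^2\nu$ can be nonzero only at the two points just above it. Their contribution is covered by the term $(1+X_k)1_{J\le1}$. ∎

### Upper bound

The bound is trivial for $r>n/4$. Otherwise use Section 3 in dimension $r\vee k_0$, and replace $d_k$ by $G_k$ successively for $k=1,\dots,r$.

When the other coordinates are fixed, the section of a convex set is an interval. So Lemma 8 with $m=0$, together with (19) and Lemma 5, gives

$$\Delta_{r,n}\le C\sum_{k\le r}|b_k-1|\,\mathbb E\frac1{1+X_k}+Crp_r+\frac{Cr}n.$$

Now apply (9) and $rp_r\le C\sum_{k\le r}p_k$.

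### Lower bounds

(i) Since $\mathbb Ed_1\le Cn^\alpha$, the lattice variable $d_1$ has an atom of mass at least $cn^{-\alpha}$. The variable $Y_1$ has no atoms. Testing against a hyperplane gives $\Delta_{r,n}\ge cn^{-\alpha}$.

For the other two bounds, note that $d_k\ge b_k$ always. Testing against an orthant gives

$$\Delta_{r,n}\ge\mathbb P(n^\alpha Y_k<b_k\text{ for some }k\le r).$$

(ii) For $k\le r\wedge s$, the ratio $Y_k/Z_s$ is beta with first parameter $b_k$ and is independent of $Z_s$. Hence $\Delta_{r,n}\ge cn^{-\alpha b_k}$.

(iii) Let $r>s$. With probability at least $1/2$, we have $n^\alpha Z_r\le C_1r/p_r$ for a suitable constant $C_1$. There are at least $cr$ indices $k\in(s\vee\frac r2,r]$, and each satisfies $Y_k\le(1-B_{k-1})Z_r$. The events

$$\{1-B_{k-1}<\beta p_r/(C_1r)\}$$

are independent of each other and of $Z_r$, and each has probability at least $cp_r^\beta$. Hence $\Delta_{r,n}\ge c\min\{1,rp_r^\beta\}$.

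For $\beta\le1$, bounds (i)–(iii) match the upper bound uniformly in $r$. For $\beta>1$ and fixed $r$, bounds (i) and (ii) suffice. ∎

## 6. Proof of Theorem 3

Constants may now depend on $h$. Fix an integer $m\ge6/(\alpha(1-\alpha))$, and put $m'=2mq/(q-1)$.

**Step 1: the top weights are not small.** Let $r_1\ge k_0$ be a large constant. Let $M$ be the $(h+1)$th largest of the numbers $d_i\wedge G_i$, $i\le r_1$. We claim that

$$\|n^\alpha/M\|_{m'}\le C.\tag{20}$$

If $M\le t$, then $d_i\wedge G_i\le t$ on some set $F\subset(s,r_1]$ of size $r_1-s-h$. By Markov's inequality,

$$\mathbb P(d_i\wedge G_i\le t\mid d)\le2\,\mathbb P(G_i\le2t\mid d).$$

Conditional independence therefore gives

$$\mathbb P(M\le t)\le C\max_F\mathbb P\Big(\sum_{i\in F}G_i\le2r_1t\Big).$$

By (4), the sum has the law of $(\Gamma_{a_n}/a_n)\,V_{r_1,n}\,Y_F/Z_{r_1}$. For large $r_1$, (2) and (6) bound the probability by $C(t/n^\alpha)^{m'+1}$. This proves (20).

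In the same way, the $h$th largest of $Y_1,\dots,Y_{r_1}$ has a finite negative moment of order $m'$.

**Step 2: dyadic replacement.** Fix an admissible $K$. For $r\ge r_1$ put

$$f_r(x)=1\{\operatorname{Top}_h(n^{-\alpha}x_{[r]})\in K\}.$$

Vary one coordinate $x_k$ while fixing the others. The line splits into at most $h+1$ intervals, on each of which the top labels are constant and the top values are affine in $x_k$. Moreover, $f_r$ is constant while $x_k$ lies below the $h$th largest of the other coordinates.

Suppose each other coordinate $x_i$ equals $d_i$ or $G_i$. Then, as a function of $x_k$, $f_r$ is a constant plus a signed sum of $O(h)$ indicators of half-lines, all with endpoints at least $M$. Work in any dimension at least $r$ that is allowed in Section 3, and apply Lemma 8 with exponent $m+1$. Given $\mathcal H_k$, the cost of replacing $d_k$ by $G_k$ is at most the conditional expectation of

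$$C\Big(\frac1M+W_k\Big)\Big(1\wedge\frac{1+X_k}M\Big)^m.\tag{21}$$

In dimension $r_1$, (19) and (20) give

$$|\mathbb Ef_{r_1}(d)-\mathbb Ef_{r_1}(G)|\le Cn^{-\alpha}.$$

Next let $r_1\le r\le n/8$, and consider $g_r=f_{2r}-f_r$ in dimension $2r$. Put

$$\Lambda=\max_{r<i\le2r}(1+d_i+G_i).$$

By (5), $\|\Lambda\|_{m'}\le Cr^{1/m'}(n/r)^\alpha\le Cn^\alpha r^{-\alpha/2}$.

The bound (21) applies to $g_r$, and we can localise it further.

- If $k>r$, then $1+X_k\le\Lambda$.
- If $k\le r$, then $g_r$ vanishes identically as a function of $x_k$ unless some coordinate in $(r,2r]$ is at least the $h$th largest coordinate in $[1,r]\setminus\{k\}$. This event is $\mathcal H_k$-measurable and is contained in $\{\Lambda\ge M\}$.

In both cases the replacement costs at most $C\,\mathbb E[(M^{-1}+W_k)(\Lambda/M)^m]$. Summing over $k\le2r$, and using Hölder's inequality with (19) and (20), gives

$$|\mathbb Eg_r(d)-\mathbb Eg_r(G)|\le Cr^{1+\alpha}n^{-\alpha}\,r^{-m\alpha/2}\le Cn^{-\alpha}/r.$$

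Choose $r_*=2^ir_1$ with $r_*\asymp n^{1-\alpha}$. Summing over $r=r_1,2r_1,\dots,r_*/2$ and then applying Lemma 5 yields

$$|\mathbb Ef_{r_*}(d)-\mathbb Ef_{r_*}(n^\alpha Y)|\le Cn^{-\alpha}+Cr_*/n\le Cn^{-\alpha}.$$

**Step 3: the remaining vertices.** By (5) and (20), the probability that some vertex beyond $r_*$ is among the top $h$ for $d$ is at most

$$\sum_{r_*<i\le n}\mathbb E(d_i/M)^m\le Cr_*^{1-\alpha m}\le Cn^{-\alpha}.$$

The same estimate holds for $Y$, using $\|Y_i\|_{2m}\le Ci^{-\alpha}$ and the last sentence of Step 1. This proves the upper bound.

**Step 4: the lower bound.** By (5),

$$\mathbb E\max_kd_k\le\Big(\sum_k\mathbb Ed_k^m\Big)^{1/m}\le Cn^\alpha.$$

The maximum takes values in at most $s+1$ translates of $\mathbb N_0$, so it has an atom of mass at least $cn^{-\alpha}$. The variable $\max_kY_k$ has no atoms, since the maximum is attained and each $Y_k$ has a density. The Kolmogorov distance is therefore at least $cn^{-\alpha}/2$. Events of the form $\{\max\le t\}$ are admissible, so both assertions follow. ∎
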